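\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Inferring on joint associations with a reference sample of square-root size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In genetic fine-mapping, joint regression coefficients are estimated from the marginal associations of a study with $n_o$ individuals and the linkage disequilibrium (LD) of a reference panel with $n_r$ individuals. The panel contributes an error of order $n_r^{-1/2}$, which has led to the conclusion that it must grow in proportion to the study. We show that a panel of size $n_o^{1/2+o(1)}$ suffices once the allele frequencies of the study are used. A linear program with no tuning parameters reweights the panel along the chromosome. Under the coalescent with recombination, it recovers the LD of the study in a typical region with error $n_r^{-1+o(1)}$, for every positive ratio of mutation to recombination. If the two populations separated $T$ time units ago, the additional error is of order $T$ rather than $\sqrt T$, up to the same subpolynomial factor. We derive the resulting asymptotic distribution of the joint effects for quantitative and binary phenotypes. It does not involve $n_r$.
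\end{abstract}

\section{Introduction}

Let $y\in\mathbb R^{n_o}$ be a phenotype, and let $X_o$ hold the allele counts of $p$ single-nucleotide polymorphisms (SNPs) in a genomic region. Fine-mapping concerns $\beta$ in the model
\begin{equation}\label{eq:model}
y=\alpha\mathbf 1+X_o\beta+\epsilon,\qquad \epsilon\sim(0,\sigma^2I).
\end{equation}
Genome-wide association studies (GWAS) release the marginal associations, which give $X_o^\top y$, but seldom $X_o^\top X_o$. Following Yang et al.\ (2012), the missing LD matrix is estimated from a reference panel of $n_r$ other individuals.

The cost of this substitution is well documented. Benner et al.\ (2017) concluded that the panel needs to scale with the study. Frostig and Heller (2022) derived the asymptotic distribution of the plug-in estimator for general covariates. Its variance contains a term of order $1/n_r$, quadratic in $\beta$, and ignoring this term produces false discoveries. Accounting for it restores validity, but the accuracy is then set by the panel, however large the study is. Li, Cai and Li (2022) proved that, for Gaussian covariates, no estimator based on the marginal associations and the panel avoids an error of order $n_r^{-1/2}$.

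These results leave out one part of what a GWAS releases: the allele frequency of every SNP, inside and outside the region. For Gaussian covariates, sample means carry no information on the covariance. Haplotypes are different because they share a genealogy. The frequency of a SNP is the frequency of a clade in this genealogy, and LD is determined by the frequencies of other clades.

Reweighting a sample to match known means is an old idea (Deville and S\"arndal, 1992), and it has been used in genetics. DISTMIX (Lee et al., 2015) and Summix (Arriaga-MacKenzie et al., 2021) fit mixtures of reference populations to allele frequencies, and Adapt-Mix (Park et al., 2015) fits them to association statistics. Frequencies of known haplotypes have been estimated from pooled DNA (Kessner, Turner and Novembre, 2013; Jajamovich et al., 2013). Wen and Stephens (2010) impute the frequencies of untyped SNPs from those of typed SNPs and a panel. We know of no earlier result showing that such information improves the rate $n_r^{-1/2}$ in a recombining population.

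Our goal is to show that it nearly squares this rate. We reweight the panel haplotypes, with weights that vary along the chromosome, so as to match the allele frequencies of the study. The LD error in a typical region is then $n_r^{-1+o(1)}$. Consequently, a panel slightly larger than $\sqrt{n_o}$ gives intervals of length $O(n_o^{-1/2})$, nearly as short as those from the full data. The same weights handle binary phenotypes, a case left open by Frostig and Heller (2022), and populations that do not match the panel.

The paper proceeds as follows. In \S2 we describe the data and the genealogical model. In \S3 we give the estimator and the main theorem on recovering LD. In \S4 we infer on the joint effects, and \S5 is a discussion. All proofs are in the supplementary material (SM).

\section{Set-up and goal}

The chromosome is the interval $[0,L)$. The panel consists of $m=2n_r$ phased haplotypes $H_1,\dots,H_m$, and $H_i(x)\in\{0,1\}$ is the allele of haplotype $i$ at position $x$. Let $x_1<x_2<\cdots$ be the SNPs that vary in the panel. The frequency of allele 1 at $x_l$ in the study is $f_l$. The analyst observes the panel and reported values $\tilde f_l$, whose error per unit length is
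\[
\bar e=L^{-1}\sum_l|\tilde f_l-f_l| .
\]

We model the panel by an ancestral recombination graph (Hudson, 1983; Griffiths and Marjoram, 1997). Time runs backward.

\begin{assumption}\label{as:arg}
The graph starts at time $0$ with one lineage for each panel haplotype, and evolves as follows for $t\in[0,1]$.
\begin{enumerate}
\item[(i)] Each lineage recombines at position $x$ with intensity $r(x)\,dx\,dt$, where $r(x)\le r$. Positions below $x$ then follow one parent, and the remaining positions follow the other.
\item[(ii)] Lineages merge by any adapted mechanism for which $\E K(x,t)\le b/t$. Here $K(x,t)$ is the number of distinct ancestors of position $x$ at time $t$.
\item[(iii)] Each lineage receives mutations from an independent Poisson process with intensity $\mu\,dx\,dt$, where $\mu>0$. Every mutation creates a new SNP.
\end{enumerate}
The lineages present at time $1$ carry arbitrary haplotypes, with finitely many older SNPs.
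\end{assumption}

In the standard coalescent each pair of lineages merges at rate 1, and (ii) holds with $b=3$. With a larger $b$, it holds for any bounded history of population sizes, and for finitely many subpopulations with arbitrary migration. In humans, a length with $\mu$ and $r$ of order 1 is a few kilobases.

The region of interest is $W=[x_0,x_0+w]$, with $w$ fixed. Let $\nu_W$ be the empirical distribution of the $2n_o$ study haplotypes, restricted to $W$. It determines all the haplotype covariances in $W$. Our first goal is to estimate $\nu_W$ in $\ell_1$ distance, and our second is to infer on $\beta$.

No model for the study is needed for the first goal. We measure its distance from the panel by writing its haplotypes as mosaics, as in Li and Stephens (2003). For a haplotype $h$, let
\[
d(h)=\min_{\iota}\Big(\#\{\text{jumps of }\iota\}+\#\{x: h(x)\ne H_{\iota(x)}(x)\}\Big),
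\]
where $\iota:[0,L)\to\{1,\dots,m\}$ ranges over right-continuous step functions. The \textit{copying distance} $\bar d$ is the average of $d(h)/L$ over the study haplotypes.

\section{Inferring the LD of the study}

A \textit{weight path} is a right-continuous step function $\pi$ from $[0,L)$ to the probability vectors in $\mathbb R^m$. Its total variation $\TV(\pi)$ is the sum of the $\ell_1$ norms of its jumps. Let $\hat\pi$ minimize
\begin{equation}\label{eq:lp}
\mathcal L(\pi)=\sum_l\Big|\sum_{i=1}^m\pi_i(x_l)H_i(x_l)-\tilde f_l\Big|+\TV(\pi).
\end{equation}
The penalty is that of the fused lasso (Tibshirani et al., 2005). It suffices to allow jumps at the $x_l$, so \eqref{eq:lp} is a linear program. It uses neither the genealogy nor the parameters of Assumption \ref{as:arg}. The estimator $\hat\nu_W$ puts mass $\hat\pi_i(x_0)$ on the restriction of $H_i$ to $W$.

\begin{theorem}\label{thm:main}
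Suppose that Assumption \ref{as:arg} holds and $m\le L\le m^2$. Let the study and the reported frequencies have any joint distribution with the panel. Let $x_0$ be uniform on $[0,L-w)$, independently of all of these. There is a constant $C=C(b,\mu,r,w)$ such that, for $m\ge C$ and $Q\ge\log m$, with probability at least $1-C/Q$,
\begin{equation}\label{eq:main}
\|\hat\nu_W-\nu_W\|_1\le \exp(C\log^2Q)\Big(\frac1m+\bar d+\bar e\Big).
\end{equation}
\end{theorem}

The proof is in SM \S S1. For $Q=\log m$ the first factor is $\exp\{C(\log\log m)^2\}=m^{o(1)}$, and the bound holds in all but a vanishing fraction of regions.

Three features of \eqref{eq:main} deserve comment. First, the rates of mutation and recombination enter only through $C$. The exponent is the same even when mutations are much rarer than recombinations. Second, the bound covers every pair of SNPs in $W$, and every other bounded function of the haplotype. Third, it does not depend on the phenotype, so one solution of \eqref{eq:lp} serves all traits measured in the study.

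The reason for the gain is a count of dimensions. The panel has of order $L\log m$ SNPs. The frequency of each clade is a short signed sum of the frequencies of younger clades, plus a small error. These relations form a triangular system with determinant one, so only $o(L\log m)$ directions can amplify the small errors by a power of $m$. Mutations fall on random clades, and they are numerous enough to detect these directions.

\subsection{The copying distance}

Consider the following \textit{split model}. The panel population has constant size, so each pair of its lineages merges at rate 1. The study population separated from it at time $T\ge0$, and has had any deterministic history of sizes since. Mutation and recombination are as in Assumption \ref{as:arg} at all times. The case $T=0$ is the standard coalescent with recombination, with both samples drawn from one population.

\begin{proposition}\label{prop:copy}
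In the split model, $\E\bar d\le4(\mu+2r)(T+1/m)$.
\end{proposition}

See SM \S S2 for the proof. With exact frequencies, Theorem \ref{thm:main} now gives
\begin{equation}\label{eq:rate}
\|\hat\nu_W-\nu_W\|_1=O_P\big(m^{o(1)}(1/m+T)\big).
\end{equation}
For comparison, the unweighted panel has errors of order $\sqrt{1/m+T}$ when $n_o\ge n_r$ and the population sizes are comparable.

\begin{remark}
The region may be fixed in advance if the model is translation invariant along a longer chromosome. One then solves \eqref{eq:lp} on an interval of length $L$ placed uniformly at random around $W$.
\end{remark}

\begin{remark}\label{rem:lower}
The order $\bar d$ in \eqref{eq:main} cannot be improved by any estimator based on the panel and the frequencies. Cut the chromosome into intervals of length $w/2$. Let one study consist of copies of the panel. In a second study, replace a fraction $q$ of these copies by mosaics that follow $H_i$ on odd intervals and $H_k$ on even intervals, using all $m^2$ pairs equally often. The two studies have the same allele frequencies, and both have $\bar d\le2q/w$. If two SNPs in adjacent intervals have covariance $D$ in the first study, they have covariance $(1-q)D$ in the second. In any region containing such a pair, every estimator therefore has $\ell_1$ error at least $2q|D|$ for one of the two studies.
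\end{remark}

\section{Inferring the joint effects}

In the split model the study haplotypes are exchangeable. They are therefore independent draws from a random distribution $\Pi$, the study population. Individual $i$ carries two such haplotypes, $h_i$ and $h_i'$. We choose $p$ SNPs in $W$, with $p$ fixed, and from here on restrict haplotypes to these SNPs. The genotype is $X_i=h_i+h_i'$, and $\tilde X_i=(1,X_i^\top)^\top$. The SNPs and the coefficients $\vartheta=(\alpha,\beta^\top)^\top$ may depend on $(\Pi,W)$. In this section, moments are conditional on $(\Pi,W)$, and $\Sigma=\V(X_i)$.

Given the genotypes, the phenotypes are independent with $\E(y_i\mid X_i)=g(\tilde X_i^\top\vartheta)$. We treat two models:
\begin{enumerate}
\item[(a)] the linear model \eqref{eq:model}, where $g(u)=u$ and the errors are independent of the genotypes and have a fixed distribution with variance $\sigma^2>0$;
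\item[(b)] the logistic model, where $y_i\in\{0,1\}$ and $g(u)=1/(1+e^{-u})$.
\end{enumerate}
The summary statistic is $n_o^{-1}\sum_i\tilde X_iy_i$. In (a) it follows from the marginal covariances, the allele frequencies and the mean phenotype. In (b) it consists of the number of cases and their allele counts.

For haplotypes $h,h'$, put $\tilde X=(1,(h+h')^\top)^\top$ and define
\[
\psi_\vartheta(h,h')=\tilde X\,g(\tilde X^\top\vartheta),\qquad
\Psi(\vartheta;\nu)=\iint\psi_\vartheta\,d\nu\,d\nu .
\]
We estimate $\vartheta$ by solving
\begin{equation}\label{eq:est}
\Psi(\hat\vartheta;\hat\nu_W)=\frac1{n_o}\sum_i\tilde X_iy_i .
\end{equation}
This is the score equation, with the reweighted panel in place of the study genotypes. Estimating equations averaged over an unweighted reference sample were used by Kundu, Tang and Chatterjee (2019). Let
\[
M=\E\{\tilde X\tilde X^\top g'(\tilde X^\top\vartheta)\},\qquad
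\psi_2=\psi_\vartheta-\E(\psi_\vartheta\mid h)-\E(\psi_\vartheta\mid h')+\E\psi_\vartheta .
\]

\begin{theorem}\label{thm:joint}
Consider the split model, with $L$ and $W$ as in Theorem \ref{thm:main}. Suppose that $\|\vartheta\|$ is bounded by a constant and $\|\Sigma^{-1}\|=O_P(1)$. Suppose also that, for some $\gamma>0$,
\[
n_o^{1/2+\gamma}\le n_r\le n_o,\qquad T+\bar e=O_P(n_o^{-1/2-\gamma}).
\]
Then \eqref{eq:est} has a unique solution with probability tending to one, and
\[
\sqrt{n_o}\,\Omega^{-1/2}(\hat\vartheta-\vartheta)\xrightarrow{d}N_{p+1}(0,I),
\]
where
\[
\Omega=M^{-1}\big[\E\{\tilde X\tilde X^\top\V(y\mid X)\}+\E(\psi_2\psi_2^\top)\big]M^{-1}.
\]
In the linear model, the block of $\Omega$ corresponding to $\beta$ is
\begin{equation}\label{eq:lin}
\Omega_\beta=\Big(\sigma^2+\tfrac12\beta^\top\Sigma\beta\Big)\Sigma^{-1}+\tfrac12\beta\beta^\top .
\end{equation}
\end{theorem}

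The proof is in SM \S S3. The size of the panel does not appear in $\Omega$. The first term of $\Omega$ is the asymptotic variance of the estimator that uses the full data. The second arises because the pairing of haplotypes into individuals is not observed, and it vanishes when $\beta=0$.

Since $\beta\beta^\top\preceq(\beta^\top\Sigma\beta)\Sigma^{-1}$, Eq.\ \eqref{eq:lin} implies
\[
\sigma^2\Sigma^{-1}\preceq\Omega_\beta\preceq\V(y)\,\Sigma^{-1}.
\]
Thus, if the region explains 1\% of the variance of the phenotype, the asymptotic efficiency relative to least squares on the full data is at least 99\%.

\subsection{Estimating $\Omega$}

We replace $\Pi$ by $\hat\nu_W$ and $\vartheta$ by $\hat\vartheta$. In the linear model we estimate $\sigma^2$ by the sample variance of $y$ minus $\hat\beta^\top\hat\Sigma\hat\beta$, where $\hat\Sigma$ is twice the covariance matrix of $\hat\nu_W$. These estimators are consistent under the conditions of Theorem \ref{thm:joint}. Wald tests and intervals for the joint effects are therefore asymptotically valid.

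\section{Discussion}

The error of order $n_r^{-1/2}$ in summary-based fine-mapping is not intrinsic to the use of a reference panel. Allele frequencies reduce it to $n_r^{-1+o(1)}$, and they nearly square the error due to drift between the two populations. This is consistent with the lower bound of Li, Cai and Li (2022), whose model has no genealogy. It also bears on the suggestion of Frostig and Heller (2022) to enlarge the panel by simulation: sampling from $\hat\nu_W$ produces an artificial panel with the accuracy in \eqref{eq:rate}.

The results are asymptotic. The factor $\exp\{C(\log\log m)^2\}$ from our proof is too large to give numerical guidance, and we have not evaluated the method on simulated or real data. The method needs a phased panel, and frequencies for rare as well as common SNPs over an interval much longer than the region. Errors in the frequencies are covered by $\bar e$. Errors in the panel, recurrent mutation and case-control ascertainment are not covered. When regions are selected by their associations, the selection must still be adjusted for.

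We have not shown that the exponent $1/2$ in Theorem \ref{thm:joint} is the smallest possible. Remark \ref{rem:lower} rules out a better LD bound in terms of $\bar d$ alone. It does not rule out a method that exploits the finer structure of a study drawn exactly from the coalescent.

\section*{References}
\small

Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. \textit{NeurIPS} 24.

Arriaga-MacKenzie, I. S. et al.\ (2021). Summix: a method for detecting and adjusting for population structure in genetic summary data. \textit{Am. J. Hum. Genet.} 108.

Benner, C. et al.\ (2017). Prospects of fine-mapping trait-associated genomic regions by using summary statistics from genome-wide association studies. \textit{Am. J. Hum. Genet.} 101.

Cohen, M. B. and Peng, R. (2015). $\ell_p$ row sampling by Lewis weights. \textit{STOC}.

Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \textit{J. Amer. Statist. Assoc.} 87.

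Frostig, T. and Heller, R. (2022). Inferring on joint associations from marginal associations and a reference sample. arXiv:2212.01809.

Griffiths, R. C. and Marjoram, P. (1997). An ancestral recombination graph. In \textit{Progress in Population Genetics and Human Evolution}. Springer.

Hudson, R. R. (1983). Properties of a neutral allele model with intragenic recombination. \textit{Theor. Popul. Biol.} 23.

Jajamovich, G. H., Iliadis, A., Anastassiou, D. and Wang, X. (2013). Maximum-parsimony haplotype frequencies inference based on a joint constrained sparse representation of pooled DNA. \textit{BMC Bioinformatics} 14.

Kessner, D., Turner, T. and Novembre, J. (2013). Maximum likelihood estimation of frequencies of known haplotypes from pooled sequence data. \textit{Mol. Biol. Evol.} 30.

Kundu, P., Tang, R. and Chatterjee, N. (2019). Generalized meta-analysis for multiple regression models across studies with disparate covariate information. \textit{Biometrika} 106.

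Ledoux, M. and Talagrand, M. (1991). \textit{Probability in Banach Spaces}. Springer.

Lee, D. et al.\ (2015). DISTMIX: direct imputation of summary statistics for unmeasured SNPs from mixed ethnicity cohorts. \textit{Bioinformatics} 31.

Li, N. and Stephens, M. (2003). Modeling linkage disequilibrium and identifying recombination hotspots using single-nucleotide polymorphism data. \textit{Genetics} 165.

Li, S., Cai, T. T. and Li, H. (2022). Estimation and inference with proxy data and its genetic applications. arXiv:2201.03727.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. \textit{COLT}.

L\"uck, W. (1994). Approximating $L^2$-invariants by their finite-dimensional analogues. \textit{Geom. Funct. Anal.} 4.

Park, D. S. et al.\ (2015). Adapt-Mix: learning local genetic correlation structure improves summary statistics-based analyses. \textit{Bioinformatics} 31.

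Talagrand, M. (1990). Embedding subspaces of $L_1$ into $\ell_1^N$. \textit{Proc. Amer. Math. Soc.} 108.

Tibshirani, R., Saunders, M., Rosset, S., Zhu, J. and Knight, K. (2005). Sparsity and smoothness via the fused lasso. \textit{J. R. Stat. Soc. B} 67.

Wen, X. and Stephens, M. (2010). Using linear predictors to impute allele frequencies from summary or pooled genotype data. \textit{Ann. Appl. Stat.} 4.

Yang, J. et al.\ (2012). Conditional and joint multiple-SNP analysis of GWAS summary statistics identifies additional variants influencing complex traits. \textit{Nat. Genet.} 44.

\normalsize
\section*{Supplementary material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proof of Theorem \ref{thm:main}}

Constants $C$ depend only on $(b,\mu,r,w)$ and may change from line to line. Put $J=\lceil\log_2m\rceil\le2Q$. We may assume $Q\le m$, since otherwise the right side of \eqref{eq:main} exceeds 2. We first introduce the objects used in the proof and state four lemmas.

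\textbf{Points.} Let $a_t(i,x)$ be the lineage that carries position $x$ of haplotype $i$ just before time $t$, with $a_0(i,x)=i$. Let $\mathcal P(x,t)$ be the partition of $\{1,\dots,m\}$ by the value of $a_t(i,x)$. A \textit{point} is a triple $c=(x,t,S)$ with $0<t\le1$ and $S\in\mathcal P(x,t)$. We call $S$ its clade. The set $\mathcal C$ of points carries the measure $dc=dx\,dt\times{}$counting measure, and $|\cdot|$ denotes this measure or the size of a finite set. Since $\E K(x,t)\le\min(m,b/t)$,
\[
\E|\mathcal C|\le CLJ .
\]
A mutation or recombination at $(x,t)$ on a lineage $a_t(i,x)$ is identified with the corresponding point. Let $\mathcal V$ and $\mathcal R$ be the sets of these mutation and recombination points. Split $\mathcal V$ into $\mathcal V_1$ and $\mathcal V_2$ by independent fair coins. If $\varphi(c)\ge0$ is predictable, that is, determined by the history before the time of $c$, the compensation formula gives
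\begin{equation}\label{eq:comp}
\E\sum_{v\in\mathcal V_1}\varphi(v)=\frac\mu2\,\E\int\varphi\,dc,\qquad
\E\sum_{e\in\mathcal R}\varphi(e)\le r\,\E\int\varphi\,dc .
\end{equation}

\textbf{Boxes and anchors.} Let $t_j=2^{j-J}$ for $0\le j\le J$, and $t_{-1}=0$. At level $j$, divide $[0,L)$ into $2^j\lceil Lt_0\rceil$ equal intervals $I$. Their length lies in $(1/(2t_j),1/t_j]$. The sets $B=I\times(t_{j-1},t_j]$ are the \textit{boxes} of level $j$, and their areas lie in $(1/4,1]$.

Choose a uniform location $(x,t)$ in each box, independently of everything else, and regard these locations as known at time 0. The points at this location are the \textit{anchors} of the box. For each interval of level 0, with left endpoint $x$, also introduce the $m$ \textit{root anchors} $(x,0,\{i\})$. The set $\mathcal M$ of \textit{marks} consists of all anchors, root anchors and recombination points.

Each box $B$ has a \textit{base} $(x',t')$ and a \textit{base interval} $I_B$. At level $j\ge1$, these are the location and the interval of the box of level $j-1$ whose interval contains that of $B$. At level 0, $I_B$ is the interval of $B$, $x'$ is its left endpoint, and $t'=0$.

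\textbf{Relations.} For a point $c=(x,t,S)$ in $B$, put
\[
U(c)=\{a_{t'}(i,x):i\in S\},\qquad S(z)=\{i:a_{t'}(i,z)\in U(c)\},\quad z\in I_B .
\]
Then $S(x)=S$, and $S(x')$ is a disjoint union of clades of anchors at the base. Recombination positions are almost surely distinct. As $z$ crosses a recombination point $e$ with time below $t'$, the haplotypes in its clade $S_e$ move together from one ancestor to another, and no other haplotype moves. Hence $\mathbf 1_{S(z)}$ changes by $\pm\mathbf 1_{S_e}$ or not at all. Telescoping from $x'$ to $x$ gives
\begin{equation}\label{eq:rel}
\mathbf 1_S=\sum_{c'\in\mathcal M}\ell_c(c')\,\mathbf 1_{S_{c'}},\qquad \ell_c\in\{0,\pm1\}^{\mathcal M}.
\end{equation}
The marks that occur here have times strictly below $t$. Let $D(c)$ be their number. For root anchors set $\ell_c=0$.

Let $\delta$ be a difference of two weight paths. Define
\[
\xi(x,t,S)=\sum_{i\in S}\delta_i(x),\qquad
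\eta(c)=\xi(c)-\sum_{c'\in\mathcal M}\ell_c(c')\,\xi(c').
\]

\begin{lemma}\label{lem:rel}
(a) $\E(|\mathcal M|+|\mathcal V|)\le CLJ$ and $\E\int D\,dc\le CLJ^2$.

(b) With probability at least $1-C/Q$, simultaneously for all $\delta$,
\[
\sum_{c\in\mathcal M\cup\mathcal V}|\eta(c)|+\int|\eta|\,dc\le CQ^2\big(\TV(\delta)+L/m\big).
\]
\end{lemma}

\textbf{An auxiliary Gaussian model.} Hold the graph, the mutations and the anchors fixed. With independent standard normal variables $N_c$, define, in order of time,
\[
Z_c=\ell_c^\top Z+N_c\quad(c\in\mathcal M),\qquad
Y_v=\ell_v^\top Z+N_v\quad(v\in\mathcal V_1).
\]
For a point or root anchor $c$ with time $t_c$, let
\[
V(c)=1+\V\big(\ell_c^\top Z\mid Y_v:\ t_v<t_c\big),
\]
where the variance is over the $N$'s only. Both $D$ and $V$ are predictable. On boxes of level $j$, they depend on the anchor locations only through the levels below $j$.

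\begin{lemma}\label{lem:det}
There is a deterministic $\lambda$ with $1\le\lambda\le\exp(C\log^2Q)$ and $\E|\{c\in\mathcal C:V(c)>\lambda\}|\le CLQ^{-9}$.
\end{lemma}

\begin{lemma}\label{lem:samp}
Let $A$ be a matrix with $N$ rows and full column rank. Let $\mathcal W$ be a Poisson process on a space $\mathcal G$, with finite intensity measure $\rho$. Let $\ell_c$, $c\in\mathcal G$, be vectors that take finitely many values and satisfy $\ell_c^\top(A^\top A)^{-1}\ell_c\le\lambda$. Then
\[
\Phi=\sup_{\|A\zeta\|_1\le1}\Big\{\int|\ell_c^\top\zeta|\,d\rho-3\sum_{v\in\mathcal W}|\ell_v^\top\zeta|\Big\}
\]
satisfies $\E\Phi\le C\sqrt\lambda\,\log(2+N+\rho(\mathcal G))$.
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $\delta$ and $\kappa>0$ be random and depend on the panel in any way, with $x_0$ independent of all of these. Let $\delta_W$ be the signed measure that puts mass $\delta_i(x_0)$ on the restriction of $H_i$ to $W$. Let $\mathcal E$ be the event
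\[
|\{c\in\mathcal C:|\xi(c)|>\kappa\}|\le2LQ^{-8}\quad\text{and}\quad\TV(\delta)\le\kappa LQ^{-8}.
\]
Then $\PP(\mathcal E,\ \|\delta_W\|_1>4Q^2\kappa)\le C/Q$.
\end{lemma}

The lemmas are proved in \S S1.1--S1.4. We now deduce the theorem.

For each study haplotype take an optimal $\iota$ in the definition of $d$. Let $\pi^*_i(x)$ be the fraction of study haplotypes with $\iota(x)=i$. Each jump of $\iota$ has $\ell_1$ cost 2 and each mismatch has cost 1, so $\mathcal L(\pi^*)\le(2\bar d+\bar e)L$. Put $\delta=\hat\pi-\pi^*$ and $\Delta=1/m+\bar d+\bar e$.

A mutation point whose clade is the whole panel has $\xi=0$. Every other mutation point is one of the SNPs $x_l$, and its clade is the set of carriers of the new allele. By the triangle inequality and the optimality of $\hat\pi$,
\begin{equation}\label{eq:basic}
\sum_{v\in\mathcal V}|\xi(v)|+\TV(\delta)\le\mathcal L(\hat\pi)+\mathcal L(\pi^*)\le4L\Delta .
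\end{equation}

Condition on the graph, the anchors and $\mathcal V_1$. Then $\mathcal V_2$ is a Poisson process with intensity $(\mu/2)\,dc$. For $\zeta\in\mathbb R^{\mathcal M}$, let $A\zeta$ have the entries $\zeta_c-\ell_c^\top\zeta$ for $c\in\mathcal M$ and $\ell_v^\top\zeta$ for $v\in\mathcal V_1$. The first group of rows is triangular with unit diagonal, so $A$ has full column rank. The covariance of $Z$ given all the $Y_v$ is $(A^\top A)^{-1}$. Consequently $\ell_c^\top(A^\top A)^{-1}\ell_c\le V(c)$.

Apply Lemma \ref{lem:samp} on $\mathcal G=\{V\le\lambda\}$, with $\lambda$ from Lemma \ref{lem:det} and $\mathcal W=\mathcal V_2\cap\mathcal G$. By Lemma \ref{lem:rel}(a) and Markov's inequality, $N+|\mathcal C|\le LQ^2$ with probability at least $1-C/Q$. The logarithm in Lemma \ref{lem:samp} is then at most $CQ$. Two more uses of Markov's inequality show that, with probability at least $1-C/Q$,
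\[
|\mathcal C\setminus\mathcal G|\le LQ^{-8},\qquad \Phi\le\sqrt\lambda\,Q^2,
\]
and the conclusion of Lemma \ref{lem:rel}(b) holds.

Take $\zeta=(\xi(c))_{c\in\mathcal M}$, so that $\ell_c^\top\zeta=\xi(c)-\eta(c)$. The definition of $\Phi$, homogeneity and \eqref{eq:basic} give
\begin{align*}
\frac\mu2\int_{\mathcal G}|\xi|\,dc
&\le\frac\mu2\int|\eta|\,dc+3\sum_{\mathcal V_2}(|\xi|+|\eta|)
+\Phi\Big\{\sum_{\mathcal M}|\eta|+\sum_{\mathcal V_1}(|\xi|+|\eta|)\Big\}\\
&\le C\sqrt\lambda\,Q^4L\Delta .
\end{align*}
Thus the event $\mathcal E$ of Lemma \ref{lem:reg} has probability at least $1-C/Q$ for $\kappa=C\sqrt\lambda\,Q^{12}\Delta$. Let $\nu^*_W$ be the distribution defined by the weights $\pi^*(x_0)$. With probability at least $1-C/Q$,
\[
\|\hat\nu_W-\nu^*_W\|_1\le4Q^2\kappa\le\exp(C\log^2Q)\,\Delta .
\]

Finally, $\|\nu^*_W-\nu_W\|_1$ is at most twice the fraction of study haplotypes with a jump or a mismatch in $W$. Its average over $x_0$ is at most $2w\bar dL/(L-w)\le4w\bar d$. It therefore exceeds $4wQ\bar d$ with probability at most $1/Q$. This proves the theorem. \qed

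\subsection{Proof of Lemma \ref{lem:rel}}

(a) There are $m\lceil Lt_0\rceil\le2L$ root anchors. Since boxes have area at least $1/4$, the expected number of other anchors is at most $4\E|\mathcal C|$. The bounds for $\mathcal R$ and $\mathcal V$ follow from \eqref{eq:comp}.

Let $R_B$ be the number of recombination points with position in $I_B$. For a fixed location $(x,t)\in B$, the sets $U(c)$ of the points at this location are disjoint. Each anchor at the base therefore occurs in at most one of their relations, and each recombination point in at most two. Hence
\[
\sum_{S\in\mathcal P(x,t)}D(x,t,S)\le K(x',t')+2R_B .
\]
Let $B$ have level $j$. If $j\ge2$ then $t'\ge t_j/4$, and if $j\le1$ then $K\le m\le2/t_j$. In both cases $\E K(x',t')\le C/t_j$. Also $\E R_B\le CJ|I_B|\le CJ/t_j$. Level $j$ has at most $2Lt_j$ boxes, so
\begin{equation}\label{eq:count}
\sum_B\E\{K(x',t')+2R_B\}\le CLJ^2 .
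\end{equation}
Since boxes have area at most 1, this proves (a).

(b) For a box $B$ and a lineage $u$ at its base time $t'$, let
\[
\tau_B(u)=\sum_{z\in I_B}\sum_i|\delta_i(z)-\delta_i(z-)|\,\mathbf 1\{a_{t'}(i,z-)=u\}.
\]
Each position lies in the base interval of at most two boxes per level. Thus
\begin{equation}\label{eq:tv}
\sum_B\sum_u\tau_B(u)\le2(J+1)\TV(\delta).
\end{equation}
For $c\in B$, the jump at $z$ of the function $\delta(z)^\top\mathbf 1_{S(z)}$ is
\[
\delta(z)^\top\big(\mathbf 1_{S(z)}-\mathbf 1_{S(z-)}\big)+\big(\delta(z)-\delta(z-)\big)^\top\mathbf 1_{S(z-)} .
\]
Sum these jumps between $x'$ and $x$. The first terms, together with the value at $x'$, give $\sum_{c'}\ell_c(c')\xi(c')$. The second terms give
\begin{equation}\label{eq:eta}
|\eta(c)|\le\sum_{u\in U(c)}\tau_B(u).
\end{equation}

Fix $B$ and $u$. At each location in $B$, at most one point has $u\in U(c)$. These points therefore have measure at most 1, and they include at most one anchor. Let $n(B,u)$ be the number of mutation and recombination points among them. Its compensator is at most $\mu+r$, so $\E e^{n(B,u)}\le C$ conditionally on the history before $t'$.

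Only lineages that are ancestors of some position in $I_B$ are relevant, and there are at most $K(x',t')+R_B$ of these. By \eqref{eq:count} and a union bound, all $n(B,u)$ are at most $C_1Q$, except with probability $CLJ^2e^{-C_1Q}$. This is at most $1/Q$ for a large constant $C_1$, because $L\le m^2\le e^{2Q}$.

On this event, \eqref{eq:tv} and \eqref{eq:eta} bound all the terms in (b), apart from the root anchors, by $CQ^2\TV(\delta)$. For a root anchor $\eta=\xi$. Since $\|\delta(x)\|_1\le2$, root anchors contribute at most $2\lceil Lt_0\rceil\le4L/m$. \qed

\subsection{Proof of Lemma \ref{lem:det}}

The argument is related to the log-determinant bounds of online regression (Abbasi-Yadkori, P\'al and Szepesv\'ari, 2011), and to the use by L\"uck (1994) of a determinant to count small singular values.

We first show that, for every realization and every $\lambda\ge1$,
\begin{equation}\label{eq:det}
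\sum_{v\in\mathcal V_1}\log_+\frac{V(v)}{(1+D(v)^2)\lambda}
\le\sum_{c\in\mathcal M:\,V(c)>\lambda}\log(2+D(c)^2).
\end{equation}
Let $\mathcal B=\{c\in\mathcal M:V(c)>\lambda\}$. For $c\in\mathcal B$ introduce an additional observation $Y_c=Z_c+\sqrt\lambda N'_c$, with new independent standard normal variables $N'_c$. Order $\mathcal V_1\cup\mathcal B$ by time, breaking ties arbitrarily. Let $V'(c)$ be the variance of $Y_c$ given all its predecessors.

The determinant of a covariance matrix is the product of the successive conditional variances. Also, the covariance of $Y_{\mathcal B}$ given $Y_{\mathcal V_1}$ is at least $\lambda I$. Therefore
\begin{equation}\label{eq:chain}
\prod_{c\in\mathcal V_1\cup\mathcal B}V'(c)
=\det\V(Y_{\mathcal V_1\cup\mathcal B})
\ge\lambda^{|\mathcal B|}\det\V(Y_{\mathcal V_1})
=\lambda^{|\mathcal B|}\prod_{v\in\mathcal V_1}V(v).
\end{equation}

Let $c'$ be a mark in the relation of $c$. Given the predecessors of $Y_c$, the variance of $Z_{c'}$ is at most $\lambda$. If $c'\in\mathcal B$, this holds because $Y_{c'}$ is a predecessor. Otherwise it holds because
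\[
\V(Z_{c'}\mid Y_v:\ v\in\mathcal V_1,\ t_v<t_{c'})=V(c')\le\lambda .
\]
The conditional variance of $\ell_c^\top Z$ is thus at most $D(c)^2\lambda$. It follows that
\[
V'(v)\le\min\{V(v),(1+D(v)^2)\lambda\}\quad(v\in\mathcal V_1),\qquad
V'(c)\le(2+D(c)^2)\lambda\quad(c\in\mathcal B).
\]
Substituting in \eqref{eq:chain} gives \eqref{eq:det}.

Now take expectations. For $\mathcal V_1$ and $\mathcal R$ use \eqref{eq:comp}. Root anchors have $V=1$ and do not contribute. The location of the anchors of a box is uniform, and is independent of the functions $V$ and $D$ on that box. We obtain
\begin{equation}\label{eq:mean}
\frac\mu2\,\E\int\log_+\frac{V}{(1+D^2)\lambda}\,dc
\le(r+4)\,\E\int\mathbf 1\{V>\lambda\}\log(2+D^2)\,dc .
\end{equation}
Put
\[
F(\lambda)=\E|\{V>\lambda\}|,\quad D_0=Q^{11},\quad s=D_0^{-1}\E\int D\,dc,\quad
\Gamma=(2+D_0^2)^{1+4(r+4)/\mu}.
\]
By Lemma \ref{lem:rel}(a), $s\le CLQ^{-9}$. The set $\{V>\Gamma\lambda,\ D\le D_0\}$ has expected measure at least $F(\Gamma\lambda)-s$. The left side of \eqref{eq:mean} is therefore at least
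\[
2(r+4)\log(2+D_0^2)\,\{F(\Gamma\lambda)-s\}.
\]
Since $\log(2+D^2)\le\log(2+D_0^2)+2D/D_0$, the right side is at most
\[
(r+4)\log(2+D_0^2)\,\{F(\lambda)+2s\}.
\]
Hence $F(\Gamma\lambda)\le F(\lambda)/2+2s$. Iterating $k=\lceil10\log_2Q\rceil$ times from $\lambda=1$,
\[
F(\Gamma^k)\le2^{-k}\E|\mathcal C|+4s\le CLQ^{-9}.
\]
Take $\lambda=\Gamma^k\le\exp(C\log^2Q)$. \qed

\subsection{Proof of Lemma \ref{lem:samp}}

We combine the symmetrization used for $\ell_1$ row sampling (Talagrand, 1990; Cohen and Peng, 2015) with a negative offset term (Liang, Rakhlin and Sridharan, 2015). All suprema are over $\|A\zeta\|_1\le1$.

The integral in $\Phi$ is the expectation of the corresponding sum over an independent copy of $\mathcal W$. The union of the two processes is Poisson, with $k$ points say. Given the union, the membership of its points is described by independent signs $\epsilon_v$. Let $F$ be the matrix whose $k$ rows are the vectors $\ell_v^\top$ of the union. By Jensen's inequality,
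\[
\E\Phi\le\E\sup_\zeta\sum_v(2\epsilon_v-1)|\ell_v^\top\zeta|
\le\E\sup_\zeta\big\{2\epsilon^\top F\zeta-\|F\zeta\|_1\big\}.
\]
The second step is the contraction principle (Ledoux and Talagrand, 1991). It is applied to one sign at a time, using that for any bounded functions $f$ and $G$,
\[
\sup_{\zeta,\zeta'}\{|f(\zeta)|-|f(\zeta')|+G(\zeta)+G(\zeta')\}
\le\sup_{\zeta,\zeta'}\{f(\zeta)-f(\zeta')+G(\zeta)+G(\zeta')\}.
\]

Condition on the union and put $\omega^2=16\lambda\log(2+k)$. Stack $\omega A$ above $F$. Let $P$ be the orthogonal projection on the column space of the stacked matrix, with blocks $P_{11},P_{12},P_{21},P_{22}$. Then $F\zeta=\omega P_{21}A\zeta+P_{22}F\zeta$, so
\[
2\epsilon^\top F\zeta-\|F\zeta\|_1
\le2\omega\|P_{12}\epsilon\|_\infty+\big(2\|P_{22}\epsilon\|_\infty-1\big)_+\|F\zeta\|_1 .
\]
The squared norm of a row of $P$ equals its diagonal entry. The rows of $P_{12}$ thus have norm at most 1, which gives $\E\|P_{12}\epsilon\|_\infty\le\sqrt{2\log(2N)}$. Row $v$ of $P_{22}$ has squared norm at most
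\[
\ell_v^\top(\omega^2A^\top A+F^\top F)^{-1}\ell_v\le\lambda/\omega^2 .
\]
By Hoeffding's inequality,
\[
\E\big(2\|P_{22}\epsilon\|_\infty-1\big)_+
\le k\int_0^\infty2e^{-2(1+u)^2\log(2+k)}\,du\le\frac{k}{(2+k)^2}.
\]
Also $\|F\zeta\|_1\le k\sqrt\lambda\,\|A\zeta\|_2\le k\sqrt\lambda$. The conditional expectation of the supremum is therefore at most $2\omega\sqrt{2\log(2N)}+\sqrt\lambda$. Since $\E k=2\rho(\mathcal G)$, Jensen's inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:reg}}

For $0\le j\le2J$, choose $s_j$ uniformly in $(2^{-j-1},2^{-j}]$, independently of everything else.

\textbf{Cuts.} Follow the genealogical tree at $x_0$ up to time $s_0$. A \textit{cut} is a mutation or recombination on a lineage of this tree, with position anywhere in $W$. We regard it as a point $(x_0,t,S)$ of the tree. Cuts fall on each lineage at rate at most $(\mu+r)w$.

Group the panel haplotypes by the first cut on their path. Those with no cut are grouped by their ancestor at time $s_0$. The members of a group inherit all of $W$ unchanged from one ancestor, so they agree on $W$. Each group is the clade of a cut, or a block of $\mathcal P(x_0,s_0)$, minus the disjoint clades of the cuts immediately below it. Hence
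\begin{equation}\label{eq:cuts}
\|\delta_W\|_1\le2\sum_{\text{cuts }c}|\xi(c)|+\sum_{S\in\mathcal P(x_0,s_0)}|\xi(x_0,s_0,S)| .
\end{equation}

The probability of a cut by time $2^{-2J}$ is at most $Cm2^{-2J}\le C/Q$. Every later cut has a time in $(2^{-j},2^{-j+1}]$ for some $1\le j\le2J$. Its clade is a union of blocks of $\mathcal P(x_0,s_j)$, which we call its \textit{parts}. Let $n$ be the total number of parts of all these cuts, plus $K(x_0,s_0)$. By compensation,
\[
\E n\le2b+\sum_{j=1}^{2J}(\mu+r)w\,2^{-j}\,\E K(x_0,s_j)\le CJ .
\]
So $n\le Q^2$ with probability at least $1-C/Q$.

Averaging over $x_0$ and $s_0$ shows that, with probability at most $CQ^{-8}$, $\mathcal E$ holds and some block of $\mathcal P(x_0,s_0)$ has $|\xi|>\kappa$. We prove below that, for each $1\le j\le2J$,
\begin{equation}\label{eq:goal}
\PP\big(\mathcal E,\ \text{a cut in }(2^{-j},2^{-j+1}]\text{ has a part with }|\xi|>2\kappa\big)\le CQ^{-2}.
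\end{equation}
Outside all these exceptional events, \eqref{eq:cuts} is at most $4\kappa n\le4Q^2\kappa$ on $\mathcal E$. This gives the lemma.

\textbf{Proof of \eqref{eq:goal}.} Write $\tau=2^{-j}$ and $s=s_j$. For each lineage $u$ at time $s$, divide $[0,L)$ at the multiples of $1/\tau$ and wherever the set $\{i:a_s(i,x)=u\}$ changes. A resulting interval $I$ on which this set is a nonempty set $S$ defines a \textit{segment} $\sigma=(u,I,S)$. Segments are determined by the history before $s$, and they partition the points at time $s$. A recombination point starts at most two new segments. Their expected number is therefore at most
\[
\lceil L\tau\rceil\min(m,2b/\tau)+2\E|\mathcal R|\le CLQ .
\]

Let $X(\sigma)$ be the set of $x\in I$ for which the path from $u$ at position $x$ meets a mutation or recombination with position in $[x,x+w]$ during $[s,2\tau]$. Write $|I|$ and $|X(\sigma)|$ for lengths. Conditionally on the history before $s$,
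\begin{equation}\label{eq:X}
\E|X(\sigma)|\le C\tau|I|,\qquad \E|X(\sigma)|^2\le C .
\end{equation}
The first bound is immediate from the rates. For the second, let $z$ be the position of the first such event for a given $x$. This event also lies on the path from $u$ at position $z$. So $X(\sigma)$ is covered by the intervals $[z-w,z]$, taken over events at positions $z\in I+[0,w]$ that lie on the path from $u$ at their own position during $[s,2\tau]$. The number of these events has compensator at most $2\tau(\mu+r)(1/\tau+w)\le C$, and hence a bounded second moment.

Call a segment \textit{bad} if $|\xi|>2\kappa$ somewhere on it. The event in \eqref{eq:goal} requires $x_0\in X(\sigma)$ for some bad segment. Call a segment \textit{short} if $\tau|I|<Q^{-3}$. By \eqref{eq:X},
\[
\E\sum_{\sigma\text{ short}}|X(\sigma)|\le CLQ^{-2}.
\]
Let $N_j$ be the number of bad segments that are not short. On each of them, either $|\xi|>\kappa$ throughout, or $\xi$ has variation at least $\kappa$. The variations of $\xi$ over all segments sum to at most $\TV(\delta)$. Therefore
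\[
N_j\le Q^3\tau\int_0^L\#\{S\in\mathcal P(x,s):|\xi(x,s,S)|>\kappa\}\,dx+\frac{\TV(\delta)}{\kappa}.
\]
The time $s$ is uniform on an interval of length $\tau/2$, and is independent of the graph, $\delta$ and $\kappa$. Averaging over it gives $\E(N_j\mathbf 1_{\mathcal E})\le CLQ^{-5}$. By the Cauchy--Schwarz inequality and \eqref{eq:X},
\[
\E\Big(\mathbf 1_{\mathcal E}\sum_{\sigma\text{ bad, not short}}|X(\sigma)|\Big)
\le\Big\{\E(N_j\mathbf 1_{\mathcal E})\;\E\sum_\sigma|X(\sigma)|^2\Big\}^{1/2}\le CLQ^{-2}.
\]
Since $x_0$ is independent and uniform on an interval of length $L-w\ge L/2$, this proves \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{prop:copy}}

Consider the genealogy of the panel and one study haplotype $h$. Let $T_x$ be the first time that the lineage of $h$ at position $x$ merges with a panel lineage at $x$. Let $\iota(x)$ be the smallest panel index descending from that lineage. Let $\Lambda_x$ be the part of the tree at $x$ that joins $h$ to $H_{\iota(x)}$. It has length $2T_x$.

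In a standard coalescent with $k+1$ leaves, an external branch has mean length $2/(k+1)$. Hence $\E T_x=T+\E\{2/(K(x,T)+1)\}$. In state $k$, the process $2/(K+1)$ has drift
\[
\binom k2\Big(\frac2k-\frac2{k+1}\Big)=\frac{k-1}{k+1}\le1 .
\]
It follows that $\E T_x\le2T+2/(m+1)$.

A mismatch between $h$ and $H_{\iota(x)}$ at $x$ is a mutation on $\Lambda_x$. The expected number of mismatches is thus $2\mu\int_0^L\E T_x\,dx$.

The index $\iota(x)$ minimizes the time to a common ancestor with $h$, with ties broken by index. If $\iota$ jumps at $x$, this time must change for $\iota(x-)$ or for $\iota(x)$. So there is a recombination at $x$ on $\Lambda_{x-}$ or on $\Lambda_x$. Given the history and a recombination at $(x,t)$, each of the trees at $x-$ and at $x$ continues with the same law as it would without that event. By the compensation formula and the Markov property, the expected number of recombinations of each of the two kinds is $\int_0^Lr(x)\,2\E T_x\,dx$.

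Adding the three terms, $\E d(h)\le(2\mu+4r)L\{2T+2/(m+1)\}$. Averaging over the study haplotypes gives the result. \qed

\section{Proof of Theorem \ref{thm:joint}}

Apply Theorem \ref{thm:main} with $Q=\log m$, together with Proposition \ref{prop:copy}. Since $m\le2n_o$,
\[
\|\hat\nu_W-\nu_W\|_1=O_P\big(n_o^{-1/2-\gamma+o(1)}\big)=o_P(n_o^{-1/2}).
\]
As $\psi_\vartheta$ is bounded, $\Psi(\vartheta;\hat\nu_W)=\Psi(\vartheta;\nu_W)+o_P(n_o^{-1/2})$.

The function $\psi_\vartheta-\psi_2$ has the form $f(h)+f(h')$. Its average over the study individuals therefore equals its double integral under $\nu_W$. Hence
\[
\frac1{n_o}\sum_i\psi_\vartheta(h_i,h_i')-\Psi(\vartheta;\nu_W)
=\frac1{n_o}\sum_i\psi_2(h_i,h_i')-\iint\psi_2\,d\nu_W\,d\nu_W .
\]
The function $\psi_2$ has mean zero under $\Pi$ in each argument. The last integral thus equals $\iint\psi_2\,d(\nu_W-\Pi)\,d(\nu_W-\Pi)$. This is $O_P(1/n_o)$, because there are at most $2^p$ haplotypes on the chosen SNPs. We conclude that
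\begin{align}
\frac1{n_o}\sum_i\tilde X_iy_i-\Psi(\vartheta;\hat\nu_W)
&=\frac1{n_o}\sum_i\Big[\tilde X_i\{y_i-g(\tilde X_i^\top\vartheta)\}+\psi_2(h_i,h_i')\Big]\nonumber\\
&\quad+o_P(n_o^{-1/2}).\label{eq:score}
\end{align}

Given $(\Pi,W)$, the summands are independent and centered, and their two terms are uncorrelated. Their covariance is $M\Omega M$. The bounds on $\vartheta$ and $\Sigma^{-1}$ imply that the eigenvalues of $M$ and $\Omega$ are bounded away from zero and infinity in probability. Genotypes are bounded, and the errors are either bounded or have a fixed distribution with finite variance. Lindeberg's theorem therefore applies to \eqref{eq:score}.

The map $\Psi(\cdot;\hat\nu_W)$ is the gradient of a convex function. Its Jacobian is $M+o_P(1)$, uniformly on any shrinking neighborhood of $\vartheta$. So \eqref{eq:est} has a unique solution with probability tending to one, and $\hat\vartheta-\vartheta$ equals $M^{-1}$ times \eqref{eq:score}, up to $o_P(n_o^{-1/2})$. This proves the limit.

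In the linear model, let $u$ and $v$ be the centered versions of $h$ and $h'$. They are independent, each with covariance $\Sigma/2$. The first entry of $\psi_2$ is zero, and the remaining entries are $uv^\top\beta+vu^\top\beta$. Their covariance is
\[
\tfrac12(\beta^\top\Sigma\beta)\Sigma+\tfrac12\Sigma\beta\beta^\top\Sigma .
\]
The lower right block of $M^{-1}$ is $\Sigma^{-1}$, and $\E\{\tilde X\tilde X^\top\V(y\mid X)\}=\sigma^2M$. This gives \eqref{eq:lin}. \qed

\end{document}
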